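# Trainable efficiency of multi-level quantum gates in disordered computing reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phase modulators placed between random media can be trained to act as qudit gates, but the efficiency that training reaches has been known only from simulations and experiments. We derive it for a gate of dimension $N$, realized by $L$ phase planes and Haar-random reservoirs with $M\gg N\gg1$ modes. For $a=L/2N\le1$, the threshold success probability is $\cos^2[\arccos\sqrt a-\sqrt{a(1-a)}]$. For any smaller requested value and any gate, every phase setting with non-negligible error has a finite fraction of directions of negative curvature. All local minima therefore have fidelity close to one, and training succeeds from any initial condition in a number of iterations independent of $M$. The curvature property fails for every larger value. The threshold is 92% at $L=N$ and reaches unity at $L=2N$. The results extend to unknown reservoirs and quantized modulators.

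## I. Introduction

The spatial modes of a photon are a natural register for multi-level quantum information. Gates on these modes can be built from cascaded phase planes [1], or by shaping the light sent through a multimode fiber [2]. In both cases the design comes from numerical optimization, and it is hard to predict how it will perform as the dimension grows.

Marcucci et al. [3] treated the random medium as a computing reservoir and showed numerically that trainable operators turn it into a qudit gate. Their training operators are general matrices, or lossy single-modulator patterns that depend on the input state. Goel et al. [4] used phase-only planes alternating with random mixers. Their simulations indicate that the success probability approaches one at about $2N$ planes, and they left open a proof of universality and a deterministic way to set the phases. A qualitative estimate of $2N$ to $3N$ planes was given for free-space converters [5], and recent simulations also find linear scaling [6]. Exact constructions with Fourier mixers program the whole $M$-mode space and use $2M+5$ planes [7]. These works do not determine what training can achieve below $2N$ planes.

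A related question arises in quantum machine learning. Wishart random-field models show a transition in the expected number of poor local minima when the parameters become as numerous as the degrees of freedom [8]. In spin glasses, local minima appear at a threshold where the Hessian spectrum stops reaching below zero [9].

Here we compute the corresponding threshold for the optical device itself. The idea of controlling the Hessian at every point of a random landscape is taken from Subag's work on spherical spin glasses [10]. The spectrum that appears in our problem is a variant of the free tangent law of Ejsmont and Lehner [11].

The device has transmission matrix

$$
T(\theta)=S_LU_{L-1}S_{L-1}\cdots U_1S_1,\qquad S_l=\mathrm{Diag}(e^{i\theta_{l1}},\dots,e^{i\theta_{lM}}). \tag{1}
$$

The reservoirs $U_l$ are independent Haar-random $M\times M$ unitaries, and the $n=LM$ phases are the trainable weights. The input and readout modes are the columns of two $M\times N$ isometries $\Psi$ and $\Phi$, so the implemented operation is $Q(\theta)=\Phi^\dagger T(\theta)\Psi$. Throughout, we take the limit

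$$
N\to\infty,\qquad M/N\to\infty,\qquad L/2N\to a\in(0,\infty), \tag{2}
$$

with no condition on how fast $M/N$ grows.

Following the terminology of Ref. [3], we first treat *non-inferencing* gates, for which the reservoirs are known, and then *inferencing* gates, for which they are not.

## II. Non-inferencing gates

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for the Schatten norms. For an $N\times N$ target $X$, the cost is

$$
E(\theta)=\frac1N\|X-Q(\theta)\|_2^2 . \tag{3}
$$

A unitary gate $X_N$ with success probability $t^2$ corresponds to $X=tX_N$. The success probability and fidelity of the device are

$$
\eta=\frac{\|Q\|_2^2}{N},\qquad \mathcal F=\frac{|\mathrm{Tr}\,X_N^\dagger Q|^2}{N\|Q\|_2^2}.
$$

If $E\le\varepsilon<t^2$, then $|\sqrt\eta-t|\le\sqrt\varepsilon$ and $\mathcal F\ge1-\varepsilon/t^2$.

We define

$$
\phi_*(a)=\arccos\sqrt a-\sqrt{a(1-a)}\quad (a\le1),\qquad \phi_*(a)=0\quad(a\ge1). \tag{4}
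$$

**Theorem.**

*(i) Let $0<t<\cos\phi_*(a)$ and $\varepsilon>0$. There is $\gamma=\gamma(a,t,\varepsilon)>0$ such that, for large $N$, the following holds with probability at least $1-e^{-n}$. For all $\Psi,\Phi$, all $X$ with $\|X\|\le t$, and all $\theta$ with $E(\theta)\ge\varepsilon$, the Hessian $\nabla^2E(\theta)$ has at least $\gamma n$ eigenvalues below $-\gamma/M$. In particular, every local minimum has $E<\varepsilon$.*

*(ii) The threshold is sharp. For every $t\in(\cos\phi_*(a),1]$, there is $\varepsilon>0$ for which the eigenvalue statement in (i) fails for all $\gamma>0$.*

One realization of the disorder thus serves all gates and all choices of modes. The threshold efficiency $\eta_*=\cos^2\phi_*$ behaves as $2L/N$ for small $a$, and $1-\eta_*\sim\frac49(1-a)^3$ as $a\uparrow1$. Equation (4) gives the following values.

| $L/N$ | 1/4 | 1/2 | 1 | 3/2 | 2 |
|---|---|---|---|---|---|
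| $\eta_*$ | 0.407 | 0.668 | 0.921 | 0.992 | 1 |

To prove the theorem, we compute the Hessian spectrum when all modes have the same residual error. We then show that an instability in this case carries over to general residuals. Finally, we extend the estimate to all phase settings, including those selected by training.

### A. Curvature of the cost

We regard $\mathcal W=\mathbb C^{M\times N}$ as a real Hilbert space of dimension $d=2MN$, with scalar product $\langle A,A'\rangle=\mathrm{Re\,Tr}\,A^\dagger A'$. The real adjoint is denoted by $\mathsf T$.

Let $V_l(\theta)=(U_{l-1}S_{l-1}\cdots U_1S_1)^\dagger$, with $V_1=\mathbf 1$. For $h=(h_1,\dots,h_L)\in\mathbb R^n$, Eq. (1) gives

$$
T(\theta+h)=T(\theta)\,e^{iH_L}\cdots e^{iH_1},\qquad H_l=V_l\,\mathrm{Diag}(h_l)V_l^\dagger .
$$

We introduce the residual $\Lambda=X-Q$ and the back-propagated residual $B=T^\dagger\Phi\Lambda$. Differentiating twice along $h$,

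$$
\frac N2\,\partial_h^2E=\|\partial_hQ\|_2^2+\sum_l\langle H_lB,H_l\Psi\rangle+2\sum_{l>m}\langle H_lB,H_m\Psi\rangle . \tag{5}
$$

For $A\in\mathcal W$, define $\Gamma_l(A)h_l=\sqrt{M/N}\,H_lA$, and let $\Gamma(A)=[\Gamma_1(A)\cdots\Gamma_L(A)]$ be the resulting map from $\mathbb R^n$ to $\mathcal W$. Let $\mathcal H(B,\Psi;V)$ be the symmetric matrix that agrees with $\Gamma(B)^{\mathsf T}\Gamma(\Psi)$ on and below the diagonal. The blocks $\Gamma_l(B)^{\mathsf T}\Gamma_l(\Psi)$ are diagonal, because the columns of $V_l$ are orthogonal. Hence Eq. (5) reads

$$
\nabla^2E=\frac2M\,\mathcal H(B,\Psi;V(\theta))+P,\qquad P\ge0,\quad \mathrm{rank}\,P\le2N^2=o(n). \tag{6}
$$

From now on, $\Psi$ is an isometry and $\|B\|\le2$. A *test function* is a nonincreasing Lipschitz function $f:\mathbb R\to[0,1]$. We set

$$
\mu_f(B,\Psi;V)=\frac1n\mathrm{Tr}\,f(\mathcal H),
$$

and write $\bar\mu_f(B,\Psi)$ for its mean over independent Haar matrices $V_1,\dots,V_L$.

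**Lemma 1.** *Let $\delta\le1$. If $\Gamma(B)$ and $\Gamma(\Psi)$ change by $O(\delta\sqrt n)$ in the norm $\|\cdot\|_2$, then $\mu_f$ changes by at most $C_f\sqrt\delta$. This covers:*

*(a) changes of $B$ and $\Psi$ by at most $\delta\sqrt N$ in $\|\cdot\|_2$;*

*(b) changes of $V$ with $\sum_l\|V_l-V_l'\|_2^2\le\delta^2LN$;*

*(c) changes of $V$ with $\max_l\|V_l-V'_l\|\le\delta$.*

*Proof.* We have $\|\Gamma(A)\|_2=\sqrt{n/N}\,\|A\|_2$. Thus $\Gamma(B)^{\mathsf T}\Gamma(\Psi)$ changes by $O(\delta n)$ in trace norm.

Triangular truncation is of weak type $(1,1)$: the $k$th singular value of the triangular part of any matrix $Z$ is at most $C\|Z\|_1/k$, with an absolute constant $C$ [12]. The change in $\mathcal H$ is therefore the sum of a symmetric matrix of norm $O(\sqrt\delta)$ and one of rank $O(\sqrt\delta\,n)$. Weyl's inequalities give the first claim.

Case (a) follows by linearity. For corresponding columns $v,v'$ of $V_l,V_l'$,

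$$
\|(vv^\dagger-v'v'^\dagger)A\|_2\le|v-v'|\,|A^\dagger v|+|A^\dagger(v-v')| .
$$

Summing squares, the change of $\Gamma(A)$ is at most $2\delta\sqrt n\,\|A\|$ in case (b), and at most $2\delta\sqrt{n/N}\,\|A\|_2$ in case (c). ∎

### B. Spectrum for a uniform residual

We first take $B=c\Psi+s\Xi$, where $c\in\mathbb R$, $s\ge0$, and $\Xi$ is an isometry orthogonal to $\Psi$. Define

$$
\omega(\beta)=\cos\beta s+c\,\frac{\sin\beta s}{s},\qquad \mathcal R(\beta)=\frac{c\cos\beta s-s\sin\beta s}{\omega(\beta)},
$$

extended by continuity to $s=0$.

**Lemma 2.** *For independent Haar matrices $V_l$, the mean eigenvalue distribution of $\mathcal H$ converges to a compactly supported probability measure $\nu_{c,s}$ with mean $c$. Near infinity, its Stieltjes transform $g(z)=\int(\lambda-z)^{-1}d\nu_{c,s}(\lambda)$ satisfies*

$$
z=-\frac1g+\mathcal R(ag). \tag{7}
$$

For $c^2+s^2=1$ and $s>0$, the corresponding $R$-transform is $c+\tan(asw)/[s-c\tan(asw)]$. Up to a shift and a dilation, $\nu_{c,s}$ is thus a free convolution power of the generalized tangent law of Ref. [11]. Our proof adapts the resolvent method for sample covariance matrices [13], removing a whole phase plane at a time.

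*Proof.* Put $Y=(\Psi,\Xi)$. Let $Z_l:\mathbb R^M\to\mathbb R^2\otimes\mathcal W=\mathbb C^{M\times2N}$ have components $\Gamma_l(\Psi)$ and $\Gamma_l(\Xi)$. With $u=(c,s)^{\mathsf T}$ and $e_1=(1,0)^{\mathsf T}$, the blocks of $\mathcal H$ are

$$
\mathcal H_{lm}=Z_l^{\mathsf T}k_{lm}Z_m,\qquad k_{lm}=ue_1^{\mathsf T}\ \ (l>m),\qquad k_{lm}=e_1u^{\mathsf T}\ \ (l<m), \tag{8}
$$

and $k_{ll}$ is the average of these two matrices.

*Gaussian replacement.* Consider one plane and drop its index. The columns of $Z$ are $z_j=v_jx_j^\dagger$, where $v_j$ are the columns of $V$ and $x_j^\dagger=\sqrt{M/N}\,v_j^\dagger Y$.

Take an independent Haar isometry $Y'$, and let $\Pi$ project on the sum of the ranges of $Y$ and $Y'$. Choose a unitary $O$, depending only on $Y'$, that satisfies $OY=Y'$ and is the identity on $\ker\Pi$. Then $V'=OV$ is Haar distributed and independent of $Y'$. Consequently, $V^\dagger Y=V'^\dagger Y'$ is a Haar isometry independent of $V'$. Since $\Pi$ has rank at most $4N$,

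$$
\mathbb E\sum_j|v_j-v_j'|^2|x_j|^2\le\frac{4M}N\sum_j\mathbb E|\Pi v_j|^4=O(N).
$$

Next, multiply $V^\dagger Y$ on the right by an independent matrix $D_0$, distributed as the positive polar factor of an $M\times2N$ complex Gaussian matrix with entry variance $1/M$. The product is such a Gaussian matrix, and

$$
\mathbb E\|D_0-\mathbf 1\|_2^2\le\mathbb E\|D_0^2-\mathbf 1\|_2^2=4N^2/M .
$$

Over all planes, these two replacements have mean squared size $O(LN)=o(n)$. By Lemma 1, we may therefore assume that the $x_j$ have independent complex Gaussian entries of variance $1/N$ and are independent of the Haar basis $v_j$. Equation (8) remains valid.

*One plane.* Given $V$, the $z_j$ are now independent centered real Gaussian vectors with covariances $\Pi_j/2N$. Here $\Pi_j$ is left multiplication by $v_jv_j^\dagger$, and these orthogonal projections sum to the identity. We claim that, for any fixed operator $R$ on the complexification of $\mathbb R^2\otimes\mathcal W$,

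$$
\mathbb E\,ZZ^{\mathsf T}=\frac{\mathbf 1}{2N},\qquad
\mathbb E\Big\|Z^{\mathsf T}RZ-\frac{\mathrm{Tr}R}{d}\mathbf 1_M\Big\|_2^2\le\frac{C\|R\|_2^2}{N^2}. \tag{9}
$$

The first identity is immediate. For the second, it suffices to take $R$ real. The off-diagonal entries contribute $\sum_{j\ne k}\|\Pi_jR\Pi_k\|_2^2/4N^2\le\|R\|_2^2/4N^2$. The conditional variances of the diagonal entries sum to at most $\|R\|_2^2/2N^2$.

The conditional means are $\mathrm{Tr}(\Pi_jR)/2N=v_j^\dagger\tilde Rv_j/2N$, for a Hermitian $\tilde R$ with $\|\tilde R\|_2^2\le4N\|R\|_2^2$. Each has mean $\mathrm{Tr}R/d$. Since $\mathrm{Var}(v_j^\dagger\tilde Rv_j)\le\|\tilde R\|_2^2/M^2$, their variances sum to at most $\|R\|_2^2/MN$. This proves Eq. (9).

*Resolvent identities.* For $\mathrm{Im}\,z\ge1$, let $G=(\mathcal H-z)^{-1}$ and

$$
\Theta_{pm}=k_{pm}-F_pGF_m^{\mathsf T},\qquad F_p=[k_{p1}Z_1\cdots k_{pL}Z_L].
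$$

A superscript $(l)$ means that $Z_l$ is replaced by zero, so $\Theta^{(l)}$ is independent of $Z_l$. Block inversion gives

$$
G_{ll}=\big(Z_l^{\mathsf T}\Theta^{(l)}_{ll}Z_l-z\big)^{-1}, \tag{10}
$$

$$
\Theta_{pm}=k_{pm}-\sum_lk_{pl}Z_lG_{ll}Z_l^{\mathsf T}\Theta^{(l)}_{lm}, \tag{11}
$$

$$
\Theta_{pm}-\Theta^{(l)}_{pm}=-\Theta^{(l)}_{pl}Z_lG_{ll}Z_l^{\mathsf T}\Theta^{(l)}_{lm}. \tag{12}
$$

By Eq. (9), the mean squared 2-norm of a block of $F_p^{\mathsf T}F_p$ is $O(M)$ on the diagonal and $O(M/N)$ elsewhere. Thus $\mathbb E\|F_p\|_4^4=O(d)$. Hölder's inequality and $\|G\|\le1/\mathrm{Im}\,z$ give $\mathbb E\|\Theta_{pm}\|_2^2=O(d)$, and the same bound holds for $\Theta^{(l)}_{pm}$.

Let $\tau_{pm}$ be the $2\times2$ matrix obtained by tracing $\Theta_{pm}$ over $\mathcal W$ and dividing by $d$. By the first identity in Eq. (9) and the Cauchy–Schwarz inequality, the right side of Eq. (12) has mean trace norm $O(d/N)$. Therefore

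$$
\mathbb E\|\tau_{pm}-\tau^{(l)}_{pm}\|=O(1/N). \tag{13}
$$

Each entry of the partial trace of $Z_lG_{ll}Z_l^{\mathsf T}\Theta^{(l)}_{lm}$ has the form $\mathrm{Tr}(G_{ll}Z_l^{\mathsf T}RZ_l)$, where $R$ is $\Theta^{(l)}_{lm}$ times a $2\times2$ matrix unit. Applying Eq. (9) to Eq. (11), and using $M/d=1/2N$, we obtain

$$
\tau_{pm}=k_{pm}-\frac1{2N}\sum_l\frac{\mathrm{Tr}\,G_{ll}}M\,k_{pl}\,\tau_{lm}^{(l)}+O(N^{-1/2}). \tag{14}
$$

The error is in mean norm and is uniform in $p,m$.

*The limiting equation.* Let $k(x,x')$ be the kernel on $[0,1]^2$ defined as in Eq. (8). For small complex $\beta$, we solve

$$
\tau^0(x,x')+\beta\int_0^1k(x,r)\tau^0(r,x')\,dr=k(x,x'). \tag{15}
$$

With $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$, set $w_-(x)=e^{-\beta sxJ}e_1$ and $w_+(x)=e^{\beta s(1-x)J}u$. A solution is

$$
\tau^0(x,x')=\frac1{\omega(\beta)}\begin{cases}w_+(x)w_-(x')^{\mathsf T},&x>x',\\ w_-(x)w_+(x')^{\mathsf T},&x<x',\end{cases}
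$$

with the average of the two expressions at $x=x'$.

To check this, note that $ue_1^{\mathsf T}-e_1u^{\mathsf T}=sJ$, while $w_+w_-^{\mathsf T}-w_-w_+^{\mathsf T}=s\,\omega J$ at equal arguments. The difference between the two sides of Eq. (15) therefore has zero $x$-derivative and no jump at $x'$. Its columns are multiples of $e_1$ at $x=0$ and of $u$ at $x=1$, so it vanishes when $s\neq0$. The case $s=0$ follows by continuity. On the diagonal,

$$
\mathrm{Tr}\,\tau^0(x,x)=w_-^{\mathsf T}w_+/\omega=\mathcal R(\beta).
$$

*Convergence.* By the implicit function theorem, Eq. (7) has a solution $g=-1/z-c/z^2+\cdots$ that is analytic at infinity. Set $\beta=ag$ and

$$
\Delta=\max_{p,m}\mathbb E\|\tau_{pm}-\tau^0(p/L,m/L)\| .
$$

Equations (7) and (10) give

$$
G_{ll}-g=-g\,G_{ll}\big[Z_l^{\mathsf T}\Theta_{ll}^{(l)}Z_l-\mathcal R(\beta)\big].
$$

By Eqs. (9) and (13), it follows that

$$
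\mathbb E\big|M^{-1}\mathrm{Tr}\,G_{ll}-g\big|\le C\Delta/(\mathrm{Im}\,z)^2+o(1). \tag{16}
$$

We now subtract the Riemann sum of Eq. (15) from Eq. (14). Using Eqs. (13) and (16), the bound $\|G_{ll}\|\le1/\mathrm{Im}\,z$, and the boundedness of $\tau^0$, we find

$$
\Delta\le C\Delta/\mathrm{Im}\,z+o(1).
$$

The constant $C$ does not depend on $z$ for large $\mathrm{Im}\,z$. In that region $\Delta\to0$, and so $n^{-1}\mathbb E\,\mathrm{Tr}\,G\to g$.

Convergence of Stieltjes transforms on an open set, with $zg\to-1$ at infinity, implies weak convergence to a probability measure. The function $g$ is analytic at infinity and real for large real $z$, so this measure has compact support. Its mean is read from the expansion of $g$. ∎

### C. The spectral edge

**Lemma 3.** *Let $(c,s)$ be a positive multiple of $(\cos\phi,\sin\phi)$, with $0<\phi\le\pi/2$. The lowest point of the support of $\nu_{c,s}$ is negative if $\phi>\phi_*(a)$ and positive if $\phi<\phi_*(a)$.*

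*Proof.* Since $\mathcal H$ is linear in $B$, we may take $c^2+s^2=1$. With $y=asg$, Eq. (7) becomes

$$
z=\zeta(y)=s\big[\cot(\phi+y)-a/y\big].
$$

On $(0,\pi-\phi)$, the function $\zeta$ tends to $-\infty$ at both ends. Its derivative vanishes when $y/\sin(\phi+y)=\sqrt a$, and this ratio increases strictly from $0$ to $\infty$. There is thus one critical point $y_0$, which is the maximum.

We show that the lower edge is $\zeta(y_0)$. The inverse of $\zeta$ on $(0,y_0)$ continues $g$ analytically along $(-\infty,\zeta(y_0))$, with real values. By Stieltjes inversion, this half-line carries no mass.

Conversely, to the left of the support, $asg(z)$ is positive and continuous, and tends to zero as $z\to-\infty$. It satisfies $\zeta(asg)=z$ by analytic continuation, so it cannot reach the pole $\pi-\phi$. Every such $z$ is therefore at most $\zeta(y_0)$.

Finally, $\zeta(y)$ has the sign of $\arctan(y/a)-y-\phi$, and

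$$
\sup_{y>0}\,[\arctan(y/a)-y]=\phi_*(a).
$$

For $a<1$ the supremum is attained at $y=\sqrt{a(1-a)}$, which lies in $(0,\pi-\phi)$. For $a\ge1$ it is zero. ∎

### D. Arbitrary residuals

During training, different modes have different errors. By polar decomposition, any $B$ can be written as

$$
B=\Psi A+\Xi D,\qquad D\ge0,
$$

where $\Xi$ is an isometry orthogonal to $\Psi$. We associate with $B$ the two numbers

$$
c=\frac1N\mathrm{Re\,Tr}\,A,\qquad s=\frac1N\mathrm{Tr}\,D. \tag{17}
$$

**Lemma 4.** *Let $\phi_*(a)<\psi<\pi/2$ and $\kappa>0$. There are $p>0$ and an integer $K$, depending only on $a,\psi,\kappa$, with the following property for large $N$. If*

$$
s\cos\psi-c\sin\psi\ge\kappa, \tag{18}
$$

*then, for independent Haar matrices $V_l$, the expected number of eigenvalues of $\mathcal H(B,\Psi;V)$ below $-2p$ is at least $2pn/K$.*

*Proof.* Let $\mathcal K$ be the compact set of pairs with $s\ge0$ and $c^2+s^2\le4$ that satisfy Eq. (18). On $\mathcal K$, every $\nu_{c,s}$ has mass on the negative axis. For $c<0$ this holds because the mean is negative, and for $c\ge0$ it follows from Lemma 3.

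Let $f_p$ equal one below $-3p$, equal zero above $-2p$, and be linear in between. By Lemma 1(a), the functions $\bar\mu_{f_p}(c\Psi+s\Xi,\Psi)$ are equicontinuous in $(c,s)$. Their limits are therefore continuous, and the convergence is uniform on $\mathcal K$. The open sets $\{\int f_p\,d\nu_{c,s}>4p\}$ increase as $p\downarrow0$ and cover $\mathcal K$. Hence, for some $p>0$ and all large $N$,

$$
\bar\mu_{f_p}(c\Psi+s\Xi,\Psi)\ge3p\qquad\text{on }\mathcal K. \tag{19}
$$

By Haar invariance, we may take $\Psi$ and $\Xi$ to be coordinate isometries. The law of $\mathcal H$ is then unchanged by two operations:

- $(A,D)\mapsto(WAW^\dagger,WDW^\dagger)$ for a unitary $W$. Right multiplication of $B$ and $\Psi$ by $W^\dagger$ leaves $\mathcal H$ fixed, and left multiplication by $W\oplus W\oplus\mathbf 1$ is absorbed in $V$.
- Complex conjugation of $(A,D)$, which is absorbed by conjugating $V$.

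Apply a Haar-random $W$, and conjugate with probability $1/2$. The resulting copy of $B$ has mean $c\Psi+s\Xi$. In particular, $c^2+s^2\le4$. The average of $K$ independent copies has variance at most $4N/K$. As in Maurey's sampling argument, there are therefore fixed copies $B_1,\dots,B_K$ whose average $B_{\rm av}$ satisfies

$$
\|B_{\rm av}-c\Psi-s\Xi\|_2\le2\sqrt{N/K}.
$$

For $K$ large enough in terms of $p$, Lemma 1(a) and Eq. (19) give $\bar\mu_{f_p}(B_{\rm av},\Psi)\ge2p$.

For each $V$, the matrix $\mathcal H(B_{\rm av})$ is the average of the matrices $\mathcal H(B_k)$. Its quadratic form is at least $-2p$ on the intersection of their spectral subspaces for $[-2p,\infty)$. Its number of eigenvalues below $-2p$ is thus at most the sum of their numbers. These $K$ numbers all have the same expectation, which proves the claim. ∎

### E. All phase settings at once

Trained phases depend on the disorder, so the matrices $V_l(\theta)$ met during training need not be Haar distributed. The next estimate removes this difficulty.

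**Lemma 5.** *Fix a test function $f$ and $\delta>0$. For large $N$, with probability at least $1-e^{-n}$,*

$$
\sup_{\theta,\Psi,B}\big|\mu_f(B,\Psi;V(\theta))-\bar\mu_f(B,\Psi)\big|\le\delta .
$$

*Proof.* Multiplying all $V_l(\theta)$ on the left by one auxiliary Haar matrix does not change the supremum, since the same matrix can be applied to $B$ and $\Psi$. After this change, the $V_l(\theta)$ are independent Haar matrices for each fixed $\theta$.

We use concentration on $U(M)^L$ with the metric $(\sum_l\|V_l-V_l'\|_2^2)^{1/2}$. The complement of the $r$-neighborhood of a set of measure at least $1/2$ has measure at most $Ce^{-c_0Mr^2}$, with absolute constants $C,c_0>0$ [14].

Apply this to the two sets on which $\mu_f$ is at most, and at least, its median, taking $r=\sigma\sqrt{LN}$. By Lemma 1(b), for fixed $\theta,\Psi,B$, the value $\mu_f$ is within $C_f\sqrt\sigma$ of its median except with probability

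$$
2C\exp(-c_0\sigma^2Nn). \tag{20}
$$

Since $0\le\mu_f\le1$, the mean is within $C_f\sqrt\sigma+o(1)$ of the median.

Now discretize each phase with spacing $\sigma/L$, and take $\sigma\sqrt N$-nets for $\Psi$ and $B$. The total number of points is at most

$$
(CL/\sigma)^n(C/\sigma)^{4MN}=\exp[O(n\log N)].
$$

By Eq. (20), the probability of a failure at any of these points is below $e^{-n}$ for large $N$. Rounding the phases changes each $V_l$ by at most $\sigma$ in operator norm, so Lemma 1(a,c) extends the estimate to all points. We conclude by choosing $\sigma$ small. ∎

### F. Proof of the theorem

*Part (i).* Choose $\psi$ with $\phi_*(a)<\psi<\arccos t$. We show that $E\ge\varepsilon$ implies Eq. (18). For $B=T^\dagger\Phi\Lambda$ we have $\|B\|=\|\Lambda\|\le2$, and

$$
A=Q^\dagger\Lambda,\qquad D^2=\Lambda^\dagger(\mathbf 1-QQ^\dagger)\Lambda . \tag{21}
$$

Work in singular bases of $Q$, so that $Q=\mathrm{Diag}(q_i)$ with $0\le q_i\le1$. Put $\lambda_i=\mathrm{Re}\,X_{ii}-q_i$. Then

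$$
Nc=\sum_iq_i\lambda_i=b_+-b_-,\qquad Ns=\big\|\mathrm{Diag}\big(\sqrt{1-q_i^2}\big)\Lambda\big\|_1,
$$

where $b_+$ and $-b_-$ collect the positive and negative terms of the sum.

The trace norm dominates the sum of the absolute diagonal entries. Moreover, $\lambda_i>0$ requires $q_i<t$. It follows that

$$
b_+\le\frac{t}{\sqrt{1-t^2}}\,Ns . \tag{22}
$$

Let $\Lambda_i$ and $X_i$ denote rows. If $q_i\ge t$, then

$$
|\Lambda_i|^2=|X_i|^2-q_i^2-2q_i\lambda_i\le-2q_i\lambda_i .
$$

For the other rows we use $\sum_i(1-q_i^2)|\Lambda_i|^2\le2Ns$, which follows from $\|\cdot\|_2^2\le\|\cdot\|\,\|\cdot\|_1$. Together these give

$$
N\varepsilon\le\|\Lambda\|_2^2\le2b_-+\frac{2Ns}{1-t^2}. \tag{23}
$$

On the other hand, Eq. (22) gives

$$
N(s\cos\psi-c\sin\psi)\ge\Big(\cos\psi-\frac{t\sin\psi}{\sqrt{1-t^2}}\Big)Ns+b_-\sin\psi .
$$

Both coefficients on the right are positive. Comparing with Eq. (23), we obtain Eq. (18) with $\kappa=\kappa(t,\psi,\varepsilon)>0$.

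Take $p$ and $K$ from Lemma 4. Apply Lemma 5 with $\delta=p/K$ and a test function equal to one below $-2p$ and zero above $-p$. On the event of that lemma, $\mathcal H$ has at least $pn/K$ eigenvalues below $-p$ whenever $E\ge\varepsilon$. By Eq. (6), the Hessian has at least $pn/K-2N^2$ eigenvalues below $-2p/M$. This proves (i) with $\gamma=p/2K$.

*Part (ii).* Suppose that the eigenvalue statement holds for some $t\in(\cos\phi_*,1]$ and every $\varepsilon$. Fix a unitary $X_N$ and a number $t_0\in(\cos\phi_*,t)$. Let $\gamma$ be the constant for $\varepsilon=(t-t_0)^2/4$, and take $0<\delta\le\varepsilon$.

We first apply the statement to the target $t_0X_N$ with tolerance $\delta$. A global minimizer $\theta$ of that cost must satisfy $\|Q(\theta)-t_0X_N\|_2^2<\delta N$.

At the same $\theta$, consider the target $tX_N$. Its cost is at least $(t-t_0-\sqrt\delta)^2\ge\varepsilon$. By Eq. (21), up to errors $O(\sqrt{\delta N})$ in the 2-norm,

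$$
A=(t-t_0)t_0\mathbf 1,\qquad D=(t-t_0)\sqrt{1-t_0^2}\,\mathbf 1 .
$$

To pass from $D^2$ to $D$ we used $|x-x_0|\le|x^2-x_0^2|/x_0$ for $x\ge0$ and $x_0>0$.

Thus $B$ is close to a uniform residual with angle $\arccos t_0<\phi_*$. By Lemma 3, the limiting spectrum of that residual is bounded away from zero on the positive side. Choose a test function equal to one on $(-\infty,0]$ and zero on this spectrum. Lemmas 1, 2 and 5 show that, with probability tending to one, $\mathcal H$ has at most $[C\delta^{1/4}+o(1)]n$ negative eigenvalues. The same holds for the Hessian, because $P\ge0$. For small $\delta$ this number is below $\gamma n$, which is a contradiction. ∎

### G. Number of training iterations

Part (i) gives a deterministic training rule. As long as $E\ge\varepsilon$, take the subspace spanned by the Hessian eigenvectors with eigenvalue below $-\gamma/M$. Choose a vertex $h$ of its intersection with the cube $[-1,1]^n$, which can be found by linear programming.

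The subspace has dimension at least $\gamma n$, so at least $\gamma n$ coordinates of $h$ equal $\pm1$. Hence $\partial_h^2E\le-\gamma^2L$. We choose the sign of $h$ so that $\partial_hE\le0$.

At every phase setting, Eq. (1) gives $\|\partial_h^kQ\|\le L^k$, and therefore $|\partial_h^3E|\le10L^3$. By Taylor's formula, the update

$$
\theta\mapsto\theta+\frac{\gamma^2}{10L^2}\,h
$$

lowers the cost by at least $\gamma^6/300L^3$. Since $E\le4$, training reaches $E<\varepsilon$ from any initial condition in $O(L^3)$ iterations. This number is independent of the reservoir size, and each iteration takes time polynomial in $n$.

Gradient descent with added noise also succeeds. Jin et al. [15, Theorem 3] consider a function of bounded range with an $\ell$-Lipschitz gradient and a $\rho$-Lipschitz Hessian. For $\xi\le\ell^2/\rho$, their algorithm finds with high probability a point where $\nabla^2E\ge-\sqrt{\rho\xi}$, in $O(\ell/\xi^2)$ iterations up to logarithmic factors.

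For a Euclidean unit vector $h$ we have $\|\partial_h^kQ\|\le L^{k/2}$, so we may take $\ell=6L$ and $\rho=10L^{3/2}$. With $\xi=\gamma^2/2\rho M^2$, part (i) shows that the output has $E<\varepsilon$. The number of iterations is $O(n^4)$ up to logarithmic factors.

## III. Inferencing gates

Neither training rule needs a model of the reservoirs. The cost (3) is obtained by sending the $N$ input modes through the device and measuring the fields in the $N$ readout modes.

The matrix $Q$ is affine in each $e^{i\theta_j}$, so $E$ is a constant plus a sinusoid in each phase. With $e_j$ the $j$th coordinate vector, the parameter-shift rule [16] is exact:

$$
\partial_jE(\theta)=\tfrac12\big[E(\theta+\tfrac\pi2e_j)-E(\theta-\tfrac\pi2e_j)\big].
$$

Applying it twice gives the Hessian. With noiseless readout, one iteration of the deterministic rule uses $O(n^2)$ evaluations of the cost. Any success probability below $\eta_*$ is therefore reached, with fidelity arbitrarily close to one, after $O(n^2L^3)$ evaluations and without measuring any $U_l$.

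## IV. Spatial light modulator implementation

A physical modulator has a finite number $q$ of equally spaced phase levels. After training, we round each phase independently to one of its two neighboring levels, with probabilities chosen so that the error $\chi$ has mean zero. This is standard randomized rounding. It gives $\mathbb E\chi^2\le\pi^2/q^2$, and hence $|\mathbb Ee^{i\chi}-1|\le\pi^2/2q^2$.

Let $\tilde T$ be the rounded transmission matrix. Independence of the planes and a telescoping sum give $\|\mathbb E\tilde T-T\|\le L\pi^2/2q^2$. Both $T$ and $\tilde T$ are unitary, so

$$
\mathbb E\|(\tilde T-T)\Psi\|_2^2=2N-2\langle T\Psi,\mathbb E\tilde T\,\Psi\rangle\le\frac{\pi^2NL}{q^2}.
$$

The cost $\tilde E$ after rounding therefore satisfies

$$
(\mathbb E\tilde E)^{1/2}\le E^{1/2}+\frac{\pi\sqrt L}q .
$$

A resolution of $\frac12\log_2(L/\varepsilon)+2$ bits per pixel keeps the mean cost below $4\varepsilon$, whatever the size of the reservoir.

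## V. Conclusions

We have derived a closed-form relation between the depth of a disordered optical circuit and the gate efficiency that local training is guaranteed to reach. Below $\eta_*=\cos^2\phi_*(L/2N)$, every gate can be trained to vanishing error from any initial condition, with known or unknown reservoirs, and then implemented with quantized phases. In the limit (2), this proves that the $2N$ planes indicated by the simulations of Ref. [4] are sufficient. It also covers every smaller ratio $L/N$: half that depth already gives 92%.

The results are asymptotic, assume independent Haar reservoirs, and measure the error as an average over input modes. The threshold is sharp for the existence of a finite fraction of directions of negative curvature. We have not shown that better phase settings are absent, or that no other efficient algorithm can find them. These questions, and the extension to one medium traversed repeatedly, remain open.
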